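\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm E}
\newcommand{\Ltwo}{\mathrm L^2}
\newcommand{\cost}{\mathrm c_{\mathrm{ab}}}
\newcommand{\nsrk}{\mathrm r_{\mathrm{ns}}}

\begin{document}

\title[Free powers of a non-separable abelian algebra]
{An elementary proof that the free powers of a non-separable abelian
von Neumann algebra are non-isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutonnet, Drimbe, Ioana and Popa showed that the free powers $A^{*n}$,
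$2\leq n\leq\infty$, of a diffuse non-separable abelian tracial von Neumann
algebra are pairwise non-isomorphic, and that the finite ones have trivial
fundamental group. We give a short proof based on the orthogonality of reduced
words. It uses neither deformation/rigidity nor the intertwining theorem.
\end{abstract}

\maketitle

\section{Introduction}

The free group factor $L\mathbb F_n$ is the $n$-th free power of the separable
diffuse abelian algebra $L\mathbb Z$. Whether it remembers $n$ was for decades
a central question about II$_1$ factors. By \cite{Dy94,Ra94}, the free group
factors are either all isomorphic or pairwise non-isomorphic, and recent
preprints \cite{OAI26,Shl26} show that the first alternative holds.

When $L\mathbb Z$ is replaced by a non-separable abelian algebra, the number of
free components can be recovered. This is the following theorem of Boutonnet,
Drimbe, Ioana and Popa, of which we give a new proof.

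\begin{thm}[{\cite[Theorem 1.1]{BDIP24}}]\label{main}
Suppose that the abelian tracial von Neumann algebra $A$ is diffuse and
non-separable. Then no two of the II$_1$ factors $A^{*n}$,
$2\leq n\leq\infty$, are isomorphic. Moreover, $\mathcal F(A^{*n})=\{1\}$ for
all $2\leq n<\infty$.
\end{thm}

The proof in \cite{BDIP24} classifies the singular, purely non-separable
abelian subalgebras of $A^{*n}$, and measures a maximal disjoint family of them
by an invariant called the sans-rank. It relies on Popa's intertwining theorem
\cite{Po06b}, on his conjugacy criterion for MASAs \cite{Po06a}, and on two
theorems of Ioana, Peterson and Popa \cite{IPP08}: the deformation/rigidity
theorem for free products and the control of relative commutants in amalgamated
free products. Infinite free products require a further argument, adapted from
\cite{HU16}. Later work has used this theory to distinguish interpolated free
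powers \cite{DZ25} and to prove unique factorization for free products of
ultrapowers \cite{Ma26,WW26}.

To prove Theorem \ref{main}, we ask instead how many abelian subalgebras are
needed to \emph{generate} $M$, if countably many additional generators are
allowed for free. Counting each subalgebra by the trace of its unit, we obtain
the \emph{abelian cost} $\cost(M)$. It is an isomorphism invariant by
definition, and the inequalities
\[
\cost(A^{*n})\leq n\,\cost(A),\qquad \cost(M)\leq\tau(q)\,\cost(qMq)
\]
are immediate, the second for a projection $q\neq0$ in a II$_1$ factor $M$. So is
the fact that $0<\cost(A)\leq 1$. Everything thus reduces to showing that
$\cost(A^{*n})\geq n\,\cost(A)$.

For this, we pick a Haar unitary in each member of a generating family of
abelian subalgebras of $M=*_iA_i$, and place these unitaries and the additional
generators in a separable subalgebra $N=*_iB_i$. Call the letters from
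$A_i\ominus B_i$ \emph{new}. The main observation is that the commutant of a Haar
unitary of $qNq$ involves only words with \emph{at most one} new letter. But
this commutant is an algebra, so products of two of its elements cannot involve
two new letters either. This forces the new letters that do occur to be
supported on projections $e_i\in B_i$ with $\sum_i\tau(e_i)\leq\tau(q)$ (see
Theorem \ref{technical}). The lower bound follows by summation, for finite and
infinite $n$ alike.

Several of the ideas have earlier sources. From \cite{BDIP24} we take the plan
of using an additive invariant made of traces of units of abelian subalgebras,
and the passage to a separable free subproduct \cite[Lemma 3.4]{BDIP24}.
Controlling commutants by testing reduced words against weakly null unitaries
goes back to Popa \cite{Po83}, who also applied it to non-separable free group
factors; see also \cite[Theorem 1.1]{IPP08}. The spaces $V_i$ below play the
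role of the intertwiners of \cite{Po06b}, but are given by an explicit formula.
The definition of $\cost$ is modeled on the cost of equivalence relations
\cite{Le95,Ga00}, and is close in spirit to Shen's generator invariant
\cite{Sh09,DSSW08}. No result from these papers is used in the proof.

Section \ref{sec:cost} introduces the abelian cost. In Section \ref{sec:main}
we prove that it is additive on free products of diffuse abelian algebras (see
Theorem \ref{additive}) and derive Theorem \ref{main}. Section
\ref{sec:remarks} compares it with the sans-rank.

\section{The abelian cost of a II$_1$ factor}\label{sec:cost}

We first fix some terminology. A tracial von Neumann algebra $(M,\tau)$ comes
with a faithful normal tracial state, and $\Ltwo(M)$ is its completion for
$\langle x,y\rangle=\tau(y^*x)$. It is \emph{separable} if it is separable for
$\|\cdot\|_2$ or, equivalently, countably generated. For a von Neumann subalgebra
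$N\subset M$, we write $\E_N$ for the trace-preserving conditional expectation
and $M\ominus N$ for its kernel. Corners $qMq$ carry the normalized trace, and
a subalgebra $C\subset qMq$ is understood to have unit $q\neq 0$.

A \emph{Haar unitary} of $qMq$ is an element $u$ with $u^*u=uu^*=q$ and
$\tau(u^k)=0$ for all $k\geq1$. Every diffuse abelian $C\subset qMq$ contains
one. Its powers are pairwise orthogonal, so $\tau(yu^k)\to0$ for every $y\in M$.
We also use the standard fact, implicit in the statement of Theorem \ref{main},
that a free product of two or more diffuse tracial von Neumann algebras is a
II$_1$ factor (see, e.g., \cite[Corollary 5.3.8]{AP}).

\begin{defn}
A \emph{generating system} of $(M,\tau)$ is an at most countable family of
diffuse abelian von Neumann subalgebras $C_k\subset q_kMq_k$ such that $M$ is
generated by $\bigcup_kC_k$ together with some countable set $S\subset M$. Its
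\emph{size} is $\sum_k\tau(q_k)$. The \emph{abelian cost}
$\cost(M)\in[0,\infty]$ is the infimum of the sizes of all generating systems,
with $\inf\emptyset=\infty$.
\end{defn}

Since a II$_1$ factor has a unique trace, isomorphic II$_1$ factors have the same
abelian cost.

\begin{lem}\label{positive}
If $A$ is diffuse, abelian and non-separable, then $0<\cost(A)\leq1$.
\end{lem}

\begin{proof}
The family $\{A\}$ is a generating system of size $1$. Given any generating
system, put $e=\bigvee_kq_k$. Then $\tau(e)\leq\sum_k\tau(q_k)$, and $A(1-e)$ is
separable, being generated by $S(1-e)$. So if $\cost(A)=0$, there are projections
$e_l\in A$ with $\tau(e_l)\to0$ and $A(1-e_l)$ separable. As
$\bigcup_lA(1-e_l)$ is $\|\cdot\|_2$-dense in $A$, this makes $A$ separable.
\end{proof}

\begin{prop}\label{corner}
If $M$ is a II$_1$ factor and $q\in M$ is a nonzero projection, then
$\cost(M)\leq\tau(q)\,\cost(qMq)$. Consequently, $\mathcal F(M)=\{1\}$ whenever
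$0<\cost(M)<\infty$.
\end{prop}

\begin{proof}
Choose partial isometries $w_1,\dots,w_l\in M$ with $w_j^*w_j\leq q$ and
$\sum_jw_jw_j^*=1$. They generate $M$ together with $qMq$. Hence a generating
system of $qMq$ is also one of $M$, and its size gets multiplied by $\tau(q)$.
If the group $\mathcal F(M)$ is nontrivial, then $M\cong qMq$ for some $q$ with
$\tau(q)<1$. Thus $\cost(M)\leq\tau(q)\,\cost(M)$, and $\cost(M)$ is $0$ or
$\infty$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Main technical result}
In this subsection, $A_i$, $i\in I$, are abelian tracial von Neumann algebras and
$B_i\subset A_i$ are arbitrary von Neumann subalgebras. We put
\[
M=*_{i\in I}A_i,\qquad N=*_{i\in I}B_i\subset M,\qquad A_i^\circ=A_i\ominus B_i .
\]

\begin{thm}\label{technical}
Let $q\in N$ be a nonzero projection, $u$ a Haar unitary of $qNq$, and
$Q=\{u\}'\cap qMq$. Then there are projections $e_i\in B_i$ such that
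\[
\sum_{i\in I}\tau(e_i)\leq\tau(q)\qquad\text{and}\qquad
Q\subset *_{i\in I}(B_i+A_ie_i).
\]
\end{thm}

Here $B_i+A_ie_i=B_i(1-e_i)\oplus A_ie_i$ is a von Neumann subalgebra of $A_i$.

We call the elements of $B_i\ominus\C1$ \emph{old letters} and those of
$A_i^\circ$ \emph{new letters}, both of \emph{index} $i$. A \emph{word} is a
product of letters in which neighbors have different indices; the empty word is
$1$. A word is \emph{old} if it has no new letter. The words span a dense
subspace of $\Ltwo(M)$, and the old words a dense subspace of $\Ltwo(N)$. By
freeness, two words are orthogonal unless they have the same sequence of indices
and their new letters are in the same positions. In particular, a word with a new
letter is orthogonal to $N$, and so
\begin{equation}\label{expectation}
\E_N(a)=\E_{B_i}(a)\quad\text{for all }a\in A_i.
\end{equation}

Since $B_iA_i^\circ B_i\subset A_i^\circ$, a new letter absorbs an adjacent old
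letter of the same index. This gives the first two rules below, and the third
follows by applying (b) and then (a). Let $a\in A_i^\circ$ and
$a'\in A_j^\circ$, and let $m$ be an old word.
\begin{enumerate}[(a)]
\item If a word $w$ does not end with a new letter of index $i$, then $wa$ is a
word which does.
\item If a word $w$ ends with a new letter of index $j$, then $wm$ is a word. It
ends with a new letter of index $j$ if $m\in B_j$, and with an old letter
otherwise.
\item Unless $i=j$ and $m\in B_i$, the product $a'ma$ is a word with two new
letters, namely its first letter, of index $j$, and its last letter, of index $i$.
\end{enumerate}

Let $K\subset\Ltwo(M)$ be the closed span of the words with at most one new
letter, so that $K^\perp$ is the closed span of those with at least two. Let
$L_i$ be the closed span of the words ending with a new letter of index $i$.
Note that $L_i\perp N$.

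\begin{lem}\label{words}
The following hold for all $i,j\in I$.
\begin{enumerate}
\item $K$ and $K^\perp$ are $N$-bimodules.
\item $KA_i^\circ\subset\Ltwo(N)\oplus L_i$.
\item Let $m\in N$, with $\E_{B_i}(m)=0$ if $i=j$. Then $L_jm\perp L_i$ and
$A_j^\circ mA_i^\circ\subset K^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiplying a word on either side by an element of $B_i$ gives a linear
combination of words with the same number of new letters.

(2) Let $w$ be a word with at most one new letter and $a\in A_i^\circ$. Either
$wa\in L_i$ by (a), or $w=nx$ with $x\in A_i^\circ$ and $n$ an old word not
ending with index $i$. In the latter case,
$wa=n\E_{B_i}(xa)+n\big(xa-\E_{B_i}(xa)\big)\in N+L_i$.

(3) By linearity and $\|\cdot\|_2$-continuity, it suffices to treat an old word
$m$, with $m\notin B_i$ if $i=j$. Now apply (b) and (c).
\end{proof}

\begin{lem}\label{short}
In the setting of Theorem \ref{technical}, we have $Q\subset K$.
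\end{lem}

\begin{proof}
Let $w,w'$ be words with at least two new letters. Split them at their first new
letters $a\in A_i^\circ$ and $a'\in A_j^\circ$, as $w=nar$ and $w'=n'a'r'$. Thus
$n,n'\in N$, while $r$ and $r'$ contain new letters and do not begin with index
$i$ and $j$, respectively. We claim that
\begin{equation}\label{rankone}
\E_N(r'^*a'^*mar)=\tau(a'^*ma)\,\E_N(r'^*r)\quad\text{for all }m\in N.
\end{equation}
We may assume that $m$ is an old word. Put $z=a'^*ma-\tau(a'^*ma)1$. If $i=j$
and $m\in B_i$, then $z$ is the sum of an old and a new letter of index $i$.
Otherwise, by (c), $z$ is a word beginning with index $j$ and ending with index
$i$. In both cases $r'^*zr$ is a sum of words containing new letters. Hence
$\E_N(r'^*zr)=0$, which is \eqref{rankone}.

Taking $m=n'^*u^kn$, we get
\[
\langle u^kw,w'u^k\rangle=\tau\big(u^{*k}\,\E_N(w'^*u^kw)\big)
=\tau(a'^*n'^*u^kna)\,\tau(u^{*k}r'^*r)\longrightarrow0
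\]
as $k\to\infty$. Since $\|u^k\|\leq1$, it follows by density that
$\langle u^k\xi,\xi u^k\rangle\to0$ for all $\xi\in K^\perp$.

Now let $\xi$ be the orthogonal projection onto $K^\perp$ of some $x\in Q$. By
Lemma \ref{words}(1), $q\xi=\xi$ and $u\xi=\xi u$. Thus
$\|\xi\|_2^2=\langle u^k\xi,\xi u^k\rangle$ for all $k$, and so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
As $Q$ is a $*$-algebra, Lemmas \ref{short} and \ref{words}(1) give
$(QN)^*(QN)\subset NQN\subset K$. For $i\in I$, consider the right $B_i$-module
\[
V_i=\operatorname{span}\{\E_N(xna)\mid x\in Q,\ n\in N,\ a\in A_i^\circ\}
\subset qN .
\]

{\bf Step 1.} $V_i^*V_i\subset B_i$, and $V_i^*V_j=0$ if $i\neq j$.

Let $v=\E_N(\xi a)$ and $v'=\E_N(\xi'a')$, where $\xi,\xi'\in QN\subset K$,
$a\in A_i^\circ$ and $a'\in A_j^\circ$. Since $v^*v'\in N$, it suffices to show
that $\tau(v^*v'm)=0$ for every $m$ as in Lemma \ref{words}(3). By Lemma
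\ref{words}(2), $\xi a=v+\rho$ and $\xi'a'=v'+\rho'$, with $\rho\in L_i$ and
$\rho'\in L_j$. Both $\rho$ and $\rho'm$ are orthogonal to $N$, and they are
orthogonal to each other by Lemma \ref{words}(3). Therefore
\[
\tau(v^*v'm)=\langle v'm,v\rangle=\langle\xi'a'm,\xi a\rangle
=\langle a'ma^*,\xi'^*\xi\rangle .
\]
The last term vanishes, because $a'ma^*\in K^\perp$ and $\xi'^*\xi\in K$.

By Step 1, the right support of each $v\in V_i$ lies in $B_i$. We define
$e_i\in B_i$ as the supremum of these right supports.

{\bf Step 2.} $\sum_i\tau(e_i)\leq\tau(q)$.

Let $v,v'\in V_i$ have right supports $f,f'$, and put $v''=v+v'(1-f)\in V_i$.
Since $B_i$ is abelian and contains $v^*v'$, we have
$v^*v'(1-f)=fv^*v'(1-f)=0$. Hence $v''^*v''=v^*v+v'^*v'(1-f)$, which has support
$f\vee f'$. So the right supports of the elements of $V_i$ form a net increasing
to $e_i$.

Choose $v_i\in V_i$ for finitely many $i$. Their left supports lie under $q$ and
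are pairwise orthogonal by Step 1. The left and right supports of an element have
the same trace, so the traces of the right supports of the $v_i$ add up to at
most $\tau(q)$. Passing to suprema proves Step 2.

{\bf Step 3.} $Q$ is contained in $P=*_{i\in I}(B_i+A_ie_i)$.

Applying \eqref{expectation} to the subalgebras $B_i+A_ie_i$ gives
$\E_P(a)=ae_i$ for $a\in A_i^\circ$. Let $x\in Q$ and put $y=x-\E_P(x)$. For
$n,n'\in N$ and $a\in A_i^\circ$, we get
\[
\tau(ynan')=\tau\big(xn(a-\E_P(a))n'\big)=\tau\big(\E_N(xna)(1-e_i)n'\big)=0,
\]
by the definition of $e_i$. Also $\tau(yn)=0$, since $N\subset P$. Thus
$\tau(yw)=0$ for every word $w$ with at most one new letter. As $x^*\in K$, we
conclude that $\|y\|_2^2=\tau(yx^*)=0$.
\end{proof}

\subsection{The abelian cost of a free product}

\begin{thm}\label{additive}
Let $A_i$, $i\in I$, be a finite or countable family of diffuse abelian tracial
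von Neumann algebras, and $M=*_{i\in I}A_i$. Then
$\cost(M)=\sum_{i\in I}\cost(A_i)$.
\end{thm}

\begin{proof}
If we choose a generating system for each $A_i$, their union is a generating
system of $M$. This gives $\cost(M)\leq\sum_i\cost(A_i)$.

Conversely, let $C_k\subset q_kMq_k$ be a generating system of $M$, with
countable set $S$, and choose a Haar unitary $u_k\in C_k$ for each $k$. Every
element of the countable set $S\cup\{u_k\}_k$ is the $\|\cdot\|_2$-limit of a
sequence of polynomials in elements of the $A_i$. Let $B_i\subset A_i$ be
generated by the countably many elements of $A_i$ appearing in these polynomials.
Then $B_i$ is separable, and $N=*_iB_i$ contains $S$, all $u_k$, and all
$q_k=u_k^*u_k$.

Since $C_k\subset\{u_k\}'\cap q_kMq_k$, Theorem \ref{technical} provides
projections $e_{i,k}\in B_i$ such that $\sum_i\tau(e_{i,k})\leq\tau(q_k)$ and
$C_k\subset *_i(B_i+A_ie_{i,k})$. Put $e_i=\bigvee_ke_{i,k}$. Then
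$*_i(B_i+A_ie_i)$ contains $S$ and every $C_k$, so it equals $M$. By
\eqref{expectation}, applied to the subalgebras $B_i+A_ie_i$, this means that
$A_i=B_i+A_ie_i$ for all $i$. As $B_i$ is countably generated and $A_ie_i$ is
diffuse or zero, we get $\cost(A_i)\leq\tau(e_i)$. Hence
\[
\sum_i\cost(A_i)\leq\sum_i\tau(e_i)\leq\sum_k\sum_i\tau(e_{i,k})
\leq\sum_k\tau(q_k).
\]
Taking the infimum over all generating systems completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{additive}, $\cost(A^{*n})=n\,\cost(A)$ for all
$2\leq n\leq\infty$. By Lemma \ref{positive}, $0<\cost(A)\leq1$. These values are
therefore distinct, so the factors $A^{*n}$ are pairwise non-isomorphic. If $n$
is finite, then $0<\cost(A^{*n})<\infty$, and Proposition \ref{corner} gives
$\mathcal F(A^{*n})=\{1\}$. \qed

\section{Further remarks}\label{sec:remarks}

\subsection{Comparison with the sans-rank}
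Let $A$ be diffuse abelian, and let $Ap$ be its largest direct summand that is
purely non-separable, i.e., has no nonzero separable summand. Then $A(1-p)$ is a
countable direct sum of separable algebras, so $\cost(A)\leq\tau(p)$. In the
other direction, any projection $e$ with $A(1-e)$ separable dominates $p$, so the
proof of Lemma \ref{positive} gives $\cost(A)\geq\tau(p)$. Thus
\[
\cost(A^{*n})=n\,\tau(p),
\]
which is also the value of the sans-rank $\nsrk(A^{*n})$ found in \cite{BDIP24}.

The two invariants differ in general. For an uncountable set $X$, every abelian
subalgebra of $L\mathbb F_X$ is separable \cite{Po83}, whence
$\nsrk(L\mathbb F_X)=0$ and $\cost(L\mathbb F_X)=\infty$. We also point out that
\cite{BDIP24} classifies the purely non-separable singular MASAs of $A^{*n}$ up
to piecewise unitary conjugacy. Our argument bypasses this finer result, and we
have not reproved it.

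\subsection{Generation by abelian subalgebras}
Every abelian subalgebra of a II$_1$ factor lies in a MASA, and MASAs are
diffuse. So a II$_1$ factor generated by $m$ abelian subalgebras has abelian cost
at most $m$. If $A$ is purely non-separable, then $\cost(A^{*n})=n$, and the
factor $A^{*n}$ remembers $n$ in a very concrete way: \emph{$n$ is the least
number of abelian subalgebras that generate it.}

\begin{thebibliography}{DSSW08}

\bibitem[AP]{AP}
C. Anantharaman and S. Popa, \emph{An introduction to II$_1$ factors}, book
draft.

\bibitem[BDIP24]{BDIP24}
R. Boutonnet, D. Drimbe, A. Ioana and S. Popa, \emph{Non-isomorphism of
$A^{*n}$, $2\leq n\leq\infty$, for a non-separable abelian von Neumann algebra
$A$}, Geom. Funct. Anal. \textbf{34} (2024), 393--408.

\bibitem[Dy94]{Dy94}
K. Dykema, \emph{Interpolated free group factors}, Pacific J. Math.
\textbf{163} (1994), 123--135.

\bibitem[DSSW08]{DSSW08}
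K. Dykema, A. Sinclair, R. Smith and S. White, \emph{Generators of II$_1$
factors}, Oper. Matrices \textbf{2} (2008), 555--582.

\bibitem[DZ25]{DZ25}
K. Dykema and J. Zhao, \emph{Free products and rescalings involving
non-separable abelian von Neumann algebras}, arXiv:2502.08595.

\bibitem[Ga00]{Ga00}
D. Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent.
Math. \textbf{139} (2000), 41--98.

\bibitem[HU16]{HU16}
C. Houdayer and Y. Ueda, \emph{Rigidity of free product von Neumann algebras},
Compos. Math. \textbf{152} (2016), 2461--2492.

\bibitem[IPP08]{IPP08}
A. Ioana, J. Peterson and S. Popa, \emph{Amalgamated free products of weakly
rigid factors and calculation of their symmetry groups}, Acta Math.
\textbf{200} (2008), 85--153.

\bibitem[Le95]{Le95}
G. Levitt, \emph{On the cost of generating an equivalence relation}, Ergodic
Theory Dynam. Systems \textbf{15} (1995), 1173--1181.

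\bibitem[Ma26]{Ma26}
M. Ma, \emph{Unique factorization theorems for free and tensor products of type
II$_1$ factors without separable masas}, arXiv:2612.10979.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{An isomorphism of the free group factors}, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem[Po83]{Po83}
S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann
algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

\bibitem[Po06a]{Po06a}
S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants},
Ann. of Math. (2) \textbf{163} (2006), 809--899.

\bibitem[Po06b]{Po06b}
S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions
of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem[Ra94]{Ra94}
F. R\u adulescu, \emph{Random matrices, amalgamated free products and subfactors
of the von Neumann algebra of a free group, of noninteger index}, Invent. Math.
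\textbf{115} (1994), 347--389.

\bibitem[Sh09]{Sh09}
J. Shen, \emph{Type II$_1$ factors with a single generator}, J. Operator Theory
\textbf{62} (2009), 421--438.

\bibitem[Shl26]{Shl26}
D. Shlyakhtenko, \emph{On the isomorphism of semicircular algebras: free
complementation in free group factors}, arXiv:2610.19590.

\bibitem[WW26]{WW26}
Z. Wang and L. Wang, \emph{Recovering ultrapower components from finite free
products}, arXiv:2612.07626.

\end{thebibliography}

\end{document}
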